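# Short proofs of the connected tree-width theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diestel and Müller proved that a graph of small tree-width with no long geodesic cycle has a tree-decomposition into small connected bags. We give a self-contained proof in about one page. The bags are given by an explicit formula, and the bound is better than theirs. A second short argument proves the best known bound, due to Hamann and Weißauer, starting from an arbitrary tree-decomposition.

## 1. Introduction

Graphs are finite and simple. A *tree-decomposition* of $G$ is a tree $T$ with *bags* $V_t\subseteq V(G)$, $t\in T$, such that every edge lies in a bag and the nodes whose bags contain a given vertex form a nonempty subtree. Its *width* is $\max_t|V_t|-1$. The tree-width $\operatorname{tw}(G)$ is the least possible width. The *connected tree-width* $\operatorname{ctw}(G)$ is the least possible width when every bag must induce a connected subgraph. A cycle is *geodesic* if it contains a shortest path of $G$ between any two of its vertices.

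### Previous results

**Theorem (Diestel and Müller [4]).** *If $G$ is not a forest, $\operatorname{tw}(G)<k$, and $\ell$ is the maximum length of a geodesic cycle in $G$, then*
$$\operatorname{ctw}(G)<k+\binom k2\bigl(\ell(k-2)-1\bigr).$$

Their proof uses nine lemmas. It develops the structure of atomic tree-decompositions, bounds the diameter of their bags using the cycle space, and then joins all pairs of vertices in each bag by consistently chosen shortest paths.

Hamann and Weißauer [6] improved the bound to $\operatorname{ctw}(G)\le(\ell-2)\operatorname{tw}(G)$, which is optimal up to a constant factor. To my knowledge this is the best known general bound and the only other proof. It uses six lemmas and two propositions. It starts from a *stable* tree-decomposition, one in which both sides of every tree edge induce connected graphs; the existence of an optimal one is quoted from Fraigniaud and Nisse [5]. It then inserts paths one at a time, repairs the decomposition after each insertion, and tracks the accumulated insertions in an auxiliary graph at every node.

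### What is new

Throughout, $k\ge1$ and $\ell\ge3$ are integers, and $G$ is a graph with $\operatorname{tw}(G)<k$ and no geodesic cycle longer than $\ell$.

**Theorem 1.** $\displaystyle\operatorname{ctw}(G)<k+\binom k2\bigl(\lfloor \ell/2\rfloor-1\bigr).$

If $G$ is not a forest, then $k\ge3$, so $\lfloor\ell/2\rfloor\le\ell(k-2)$. Theorem 1 therefore contains the Diestel–Müller theorem at full strength. Its proof is the main contribution of this note. The whole construction is:

> Take a tree-decomposition of width less than $k$ minimising $\sum_t|V_t|^2$. In each bag, join those pairs of vertices that are at distance at most $\ell/2$.

Joining only the close pairs still gives a tree-decomposition, because a subpath of a short path is short. The size bound is then immediate, and one parity argument shows that the bags are connected. We need neither the structure lemmas and diameter estimates of [4] nor the iteration, repair and bookkeeping of [6]. **Sections 2 and 3 contain the complete proof.**

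Section 4 is independent of Section 3. It gives a new proof of the linear bound.

**Theorem 2 (Hamann and Weißauer [6]).** $\operatorname{ctw}(G)\le(\ell-2)(k-1)$.

In that proof the given tree-decomposition is neither normalised nor modified. It only guides the growth of a new one, whose bag sizes are controlled by a single inequality on forests.

### Borrowed ideas

Everything we use is proved below, but several ingredients are known.

- Lemma 3 is a form of the theorem of Babson and Benjamini [2] that minimal cuts are coarsely connected, for which Timár [7] gave an elementary proof. Coudert, Ducoffe and Nisse [3] used this principle for tree-length. Our parity count follows [6].
- Consistent shortest paths, and the argument in Step 1 of Section 3, come from [4]. Step 2 is a short proof of a form of the stability theorem of [5], using a standard splitting operation.
- In Section 4, joining components greedily by short paths comes from [6]. The connectedness of a thickened boundary such as our set $R$ is known in coarse graph theory; see [1, §2.2].

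### Conventions

We assume that $G$ is connected, since decompositions of its components can be joined by arbitrary tree edges. Empty bags can be contracted into a neighbour, so we count them as connected. We identify a component with its vertex set, and write $N(C)$ for the set of vertices outside $C$ with a neighbour in $C$.

Since the subtrees belonging to adjacent vertices intersect, every tree-decomposition has the following property.

**(S)** If $G[X]$ is connected, then the nodes whose bags meet $X$ form a subtree.

## 2. A parity lemma

Let $C\subseteq V(G)$. A *boundary edge* of $C$ is an edge with exactly one end in $C$. An *ear* of $C$ is a segment $xc_1\dots c_jy$ of a cycle of length at most $\ell$, where $j\ge1$, all $c_i$ lie in $C$, and $x,y\notin C$. We allow $x=y$.

**Lemma 3.** *Suppose that $G[C]$ is connected and that $N(C)$ lies in one component of $G-C$. Colour the boundary edges of $C$ so that the first and last edges of each ear have the same colour. Then all boundary edges have the same colour.*

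*Proof.* Suppose that one boundary edge is red and another is not. Call a closed walk *odd* if it traverses red edges an odd number of times. Joining our two edges by a path in $G[C]$ and a path in $G-C$ gives an odd closed walk. Let $Z$ be a shortest odd closed walk. It has length at least $3$.

Cut $Z$ at any two positions into walks $Z_1,Z_2$. Suppose their ends were joined by a path $Q$, possibly of length $0$, that is shorter than both. Then $Z_1$ and $Z_2$ would each form with $Q$ a closed walk shorter than $Z$, and one of these would be odd. So there is no such path, which means that $Z$ is a geodesic cycle.

Hence $Z$ has length at most $\ell$. Its boundary edges are therefore paired up as the first and last edges of ears. So it has an even number of red edges, a contradiction. ∎

## 3. Proof of Theorem 1

Among the tree-decompositions $(T,(V_t))$ of $G$ of width less than $k$, choose one minimising $\sum_t|V_t|^2$.

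Number the edges of $G$ as $1,2,\dots$ and give the $i$th edge weight $1+2^{-i}$. Any two vertices $x,y$ are then joined by a unique lightest path $P_{xy}$. It is a shortest path, and its subpath between any two of its vertices $a,b$ is $P_{ab}$. Define
$$W_t=\bigcup\bigl\{V(P_{xy}) : x,y\in V_t,\ d_G(x,y)\le\ell/2\bigr\}.$$
Taking $x=y$ shows that $V_t\subseteq W_t$. Clearly
$$|W_t|\le k+\binom k2\bigl(\lfloor\ell/2\rfloor-1\bigr).$$
It remains to show that the $W_t$ form a tree-decomposition with connected bags.

**Step 1.** *$(T,(W_t))$ is a tree-decomposition.*

Fix a vertex $v$ and a node $u$ with $v\in V_u$. It suffices to show that $v\in W_t$ implies $v\in W_s$ for every node $s$ on the $t$–$u$ path in $T$.

Let $v\in P_{xy}$, where $x,y\in V_t$ and $d_G(x,y)\le\ell/2$. The subpaths from $x$ to $v$ and from $v$ to $y$ each meet both $V_t$ and $V_u$. By (S) they meet $V_s$, say in $a$ and $b$ respectively. The subpath $P_{ab}$ contains $v$ and has length at most $\ell/2$. Thus $v\in W_s$.

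**Step 2.** *If $C$ is a component of $G-V_t$, then $V_t$ lies in one component of $G-C$.*

Otherwise, partition $V(G)\setminus C$ into sets $A_1,A_2$ that both meet $V_t$ and have no edge between them. By (S), all bags meeting $C$ belong to one component $T'$ of $T-t$. So all bags of the subtree $T''=T-T'$ lie in $A_1\cup A_2$.

Replace $T''$ by two copies of itself, the $i$th with bags $V_u\cap A_i$. Join both copies of $t$ to the neighbour of $t$ in $T'$. The result is a tree-decomposition: every edge in a bag of $T''$ lies within $A_1$ or $A_2$, and the subtree of a vertex in $A_i$ merely has its part in $T''$ moved to the $i$th copy.

Each bag of $T''$ has been split into two disjoint parts, and both parts of $V_t$ are nonempty. So the width has not increased and the sum of squares has decreased, a contradiction.

**Step 3.** *Each $G[W_t]$ is connected.*

Let $C$ be a component of $G-V_t$. Colour each boundary edge of $C$ by the component of $G[W_t]$ containing its end in $V_t$. The ends $x,y$ of an ear of $C$ lie in $V_t$ and on a common cycle of length at most $\ell$, so $P_{xy}$ lies in $G[W_t]$. By Step 2 and Lemma 3, all of $N(C)$ lies in one component of $G[W_t]$.

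Any two vertices of $V_t$ are joined by a path in $G$. Two consecutive vertices of $V_t$ on this path are either adjacent or lie in a common set $N(C)$ as above. Hence $V_t$ lies in one component of $G[W_t]$. By definition, every vertex of $W_t$ is joined to $V_t$ within $W_t$. So $G[W_t]$ is connected, and Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

Now let $(T,(V_t))$ be *any* tree-decomposition of $G$ of width less than $k$, and put $r=\ell-2\ge1$.

For a forest $F\subseteq G$ and $Y\subseteq V(F)$, let $e_F(Y)$ be the number of edges of $F$ with at least one end in $Y$. Call $F$ *$t$-tight* if
$$r\,|Y|\le(r-1)\,e_F(Y)\qquad\text{for all }Y\subseteq V(F)\setminus V_t .$$
Call $F$ *tight* if it is $t$-tight for some $t$. Clearly, $t$-tightness is preserved by passing to a component and by adding an isolated vertex from $V_t$. We need three more facts.

**(a)** *A tight tree has at most $r(k-1)+1$ vertices.*

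If it has $n$ vertices, then taking $Y=V(F)\setminus V_t$ gives $r(n-k)\le(r-1)(n-1)$.

**(b)** *A $t$-tight forest stays $t$-tight when two of its components are joined by a path of length at most $r$ whose inner vertices are new.*

Any $j\ge1$ of the new vertices are incident with at least $j+1$ new edges. Since $j\le r-1$, we have $rj\le(r-1)(j+1)$. Add this to the inequality for the old vertices of $Y$, which counts only old edges.

**(c)** *Root $T$ at $s$, and let $U_t$ be the union of the bags of $t$ and its descendants. If $F$ is $s$-tight, then its restriction to $U_t$ is $t$-tight.*

A vertex of $U_t\setminus V_t$ occurs only in bags of proper descendants of $t$. So it lies outside $V_s$, and it loses none of its edges in the restriction.

**Lemma 4.** *Let $F$ be a tight tree and $C$ a component of $G-V(F)$. Then $H=G[V(F)\cup C]$ contains a tight tree $F'$ that includes $N(C)$ and meets $C$.*

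*Proof.* Lemma 3 applies to $C$, since $N(C)$ lies in the tree $F$. We first note:

$(*)$ Any two vertices of an ear of $C$ have distance at most $r$ in $H$.

Indeed, they are joined along the ear by a path in $H$ that is part of a cycle of length at most $\ell$. If this path is longer than $\ell-2$, its ends are adjacent.

Let $R$ be the set of vertices of $C$ at distance at most $r$ from $N(C)$ in $H$. It is nonempty because $G$ is connected. Colour each boundary edge of $C$ by the component of $G[R]$ containing its end in $C$. Every component of $G[R]$ occurs as a colour, as we see by following a shortest path to $N(C)$. By $(*)$, the interior of every ear lies in $R$. So $G[R]$ is connected by Lemma 3.

Let $F$ be $s$-tight, and root $T$ at $s$. By (S), the nodes whose bags meet $R$ form a subtree. Let $t$ be its node closest to $s$, and pick $z\in V_t\cap R$. Every vertex of $N(C)$ shares a bag with a neighbour in $R$, so $N(C)\subseteq U_t$.

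By (c), restricting $F$ to $U_t$ and adding $z$ gives a $t$-tight forest containing $N(C)\cup\{z\}$. Extend it to a maximal $t$-tight forest $F^*\subseteq H$. Distinct components of $F^*$ have distance greater than $r$ in $H$. Otherwise a shortest path between distinct components, which has no inner vertex in $F^*$, could be added by (b).

Now colour each boundary edge of $C$ by the component of $F^*$ containing its end in $N(C)$. By $(*)$ and Lemma 3, all of $N(C)$ lies in one component $F'$ of $F^*$. Since $z$ is within distance $r$ of $N(C)$ in $H$, it also lies in $F'$. ∎

*Proof of Theorem 2.* Let $F$ be a tight tree and $U$ a union of components of $G-V(F)$. We show by induction on $|U|$ that $G[V(F)\cup U]$ has a tree-decomposition whose bags are vertex sets of tight trees, one of them being $V(F)$.

If $U=\emptyset$, one bag suffices. Otherwise choose a component $C\subseteq U$ and take $F'$ from Lemma 4. Since $N(C)\subseteq V(F')$, the set $C\setminus V(F')$ is a union of components of $G-V(F')$. It is smaller than $U$ because $F'$ meets $C$. Apply induction to $(F,\,U\setminus C)$ and to $(F',\,C\setminus V(F'))$. This gives decompositions of
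$$G[V(F)\cup(U\setminus C)]\qquad\text{and}\qquad G[V(F')\cup C].$$
The union of these graphs is $G[V(F)\cup U]$, and their common vertices all lie in $V(F)\cap V(F')$. Joining the nodes with bags $V(F)$ and $V(F')$ by an edge completes the induction.

Finally, let $F$ be a single vertex, which is a tight tree, and let $U$ consist of all other vertices. By (a), the resulting decomposition of $G$ has connected bags and width at most $r(k-1)=(\ell-2)(k-1)$. ∎

**Remark.** Geodesic cycles were used only in Lemma 3. That lemma also holds if the cycles of length at most $\ell$ generate the binary cycle space of $G$, because a cycle with exactly one red edge cannot be a sum of cycles that each have an even number of red edges. Both theorems therefore hold under this weaker hypothesis, which is the one used in [6].
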